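# Optimal rates for multivariate extremes under random censoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately tail dependence can be estimated when the coordinates of a random vector are randomly censored. In fixed dimension, we find the minimax rate for every censoring distribution. In growing dimension $d$, the rate for an exceedance event is governed by how well low-degree polynomials approximate its indicator. For the stable tail dependence function and independently censored coordinates, we obtain the minimax risk up to constants that do not depend on $d$. The risk is polynomial in $n$ for fixed $d$, passes through a regime with exponent $(\log^2 n/d)^{1/3}$, and settles at a power of $\log n$ once $d\ge\log^2n$. The optimal estimator uses different thresholds for different orders of interaction.

## 1. Introduction

Let $X=(X_1,\dots,X_d)$, $d\geq2$, be a random vector with unknown distribution and continuous marginal survival functions $\overline F_j$. Much of multivariate extreme value statistics concerns the stable tail dependence function
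$$\ell(x)=\lim_{t\downarrow0}t^{-1}\,\mathbb P\big(\overline F_j(X_j)<tx_j\text{ for some }j\big),$$
and the analogous limits in which "some" is replaced by "all", "most" or any other rule. These limits turn marginal extreme quantiles into probabilities of joint events outside the range of the data.

Lifetimes and insurance losses are often censored. We then have $n$ independent copies of
$$Z_j=X_j\wedge Y_j,\qquad \delta_j=1_{\{X_j\le Y_j\}},\qquad j=1,\dots,d,$$
where $Y\in(-\infty,\infty]^d$ is independent of $X$.

Univariate extremes under censoring were studied by Beirlant *et al.* (2007) and, in a unified way, by Einmahl, Fils-Villetard and Guillou (2008). Bivariate extremal dependence was considered by Goegebeur *et al.* (2019). Recently, Bladt (2026) reduced the estimation of an orthant probability to a univariate censored problem and proved functional limit theorems in any fixed dimension. Necir (2026a, b) added weighted limits and extrapolation. These papers analyse particular estimators. Without censoring, the best attainable bivariate rate is due to Drees and Huang (1998), and high dimensions are treated in Bücher *et al.* (2026). With censoring, we know of no minimax lower bound for tail dependence and no result in growing dimension.

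Our aim is to supply both. The difficulty is that a coordinate remains under observation up to a high threshold only with small probability, so large clusters of exceedances are almost never seen in full. We show that this causes a curse of dimensionality that is absent from the uncensored problem, and we determine its size.

Several ideas come from elsewhere. The reduction to one dimension is Bladt's. Perturbing a distribution above a threshold goes back to Hall and Welsh (1984), and pairing polynomial approximation with moment matching to Lepski *et al.* (1999). Approximate inclusion–exclusion is due to Linial and Nisan (1990). Our second estimator adapts the linear estimators of lossy population recovery (Moitra and Saks (2013), Polyanskiy *et al.* (2017)). There the erasure probability is given, whereas here it is unknown and depends on the threshold. The telescoping over thresholds is modelled on multilevel Monte Carlo (Giles (2008)).

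Section 2 contains the estimators, the results and their proofs. Examples follow in Section 3 and an application in Section 4.

## 2. Estimators and main results

For $x\in[0,1]^d$, let $B_t\in\{0,1\}^d$ be the exceedance pattern, with coordinates $1\{\overline F_j(X_j)<tx_j\}$. Put $\mu_t(b)=\mathbb P(B_t=b)/t$ for $b\ne0$. Fix $\rho>0$ and $K\ge1$. Our second-order condition is that, for each $x$, there is a limit $\mu$ with
$$\sum_{b\ne0}|\mu_t(b)-\mu(b)|\le Kt^\rho,\qquad 0<t\le1/2. \tag{1}$$
For fixed $d$, inclusion–exclusion shows that (1) is the usual $O(t^\rho)$ bound on the bias in the definition of $\ell$, up to the value of $K$. For growing $d$, it keeps the extremal coefficient $\ell(1,\dots,1)$ below $2+K$.

For $\varphi:\{0,1\}^d\to\mathbb R$ with $\varphi(0)=0$, write $\theta_t(\varphi)=\sum_b\varphi(b)\mu_t(b)$. Our target is $\theta(\varphi)=\sum_b\varphi(b)\mu(b)$. The choice $\varphi_\vee(b)=\max_jb_j$ gives $\ell(x)$, and the monomials $b^A=\prod_{j\in A}b_j$ give the tail copulas. With $\|\cdot\|$ the supremum norm, (1) implies
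$$|\theta_t(\varphi)-\theta(\varphi)|\le K\|\varphi\|t^\rho,\qquad |\theta_t(\varphi)|\vee|\theta(\varphi)|\le4K\|\varphi\|. \tag{2}$$
Each $\varphi$ has a unique expansion $\sum_Ac_Ab^A$. Let $E_m(\varphi)$ be its uniform distance from the polynomials of degree at most $m$. Linear terms need no estimation, since $\theta(b_j)=x_j$.

We now define the estimators. Fix $x\in[1/K,1]^d$ and a level $t\le1/4$. Split the sample into three parts of size $\lfloor n/3\rfloor$, where $n\ge3$. Univariate survival functions are always estimated by $\widehat S=\exp(-\widehat\Lambda)$, with $\widehat\Lambda$ the Nelson–Aalen estimator. From the first part, compute the marginal estimators $\widehat S_j$ and the thresholds $\widehat u_j=\inf\{u:\widehat S_j(u)\le tx_j\}$. An estimator that requires an infinite threshold is set to zero.

*The orthant estimator.* Put $T=\min_{j\in A}(X_j-\widehat u_j)$ and $T'=\min_{j\in A}(Y_j-\widehat u_j)$. Then $T\wedge T'=\min_{j\in A}(Z_j-\widehat u_j)$, and $T\le T'$ exactly when some minimizing coordinate is uncensored. The second part of the sample therefore yields an estimator $\widehat S$ of the survival function of $T$. Set
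$$\widehat\theta_{t,A}=\min\{\widehat S(0)/t,\,2\}.$$

*The thinning estimator.* For $0\le m\le D$, define
$$e_m(D)=\min\Big\{\max_{N=1,\dots,D}|P(N)|:\ \deg P\le m,\ P(0)=1\Big\}\le 1,$$
and let $P$ attain the minimum. For $0<q\le1/2$, put $h(s)=\Delta^sP(0)\{(1-q)/q\}^s$, where $\Delta$ is the forward difference. Newton's formula gives
$$\mathbb E\,h(\mathrm{Bin}(N,q))=(1-q)^NP(N). \tag{3}$$
From the second part of the sample, with indicators $1-\delta_j$, estimate $\mathbb P(Y_j>\widehat u_j)$ by $\widehat p_j$. In each observation of the third part, keep each index $j$ with $Z_j>\widehat u_j$ independently with probability $1\wedge(q/\widehat p_j)$, and let $N^*$ count the indices kept. The estimator is the average of $\{1-h(N^*)\}/t$, truncated to $[0,8K]$. It targets $\theta_t(\varphi_{m,D,q})$, where
$$\varphi_{m,D,q}(b)=1-(1-q)^{|b|}P(|b|),\qquad |b|=\textstyle\sum_jb_j.$$

Our final estimators write $\varphi$ as a telescoping sum of approximations and estimate each increment at its own level. Increments of high degree need a large $t$, but they are small, so by (2) they cause little bias.

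The censoring enters through
$$V_j=\overline F_j(Y_j),\qquad g_A(t)=\mathbb P(V_j<t\text{ for all }j\in A).$$
We consider three classes of models, all satisfying (1) and all with unknown margins:

- $\mathcal P(\nu)$: the vector $V$ has a given law $\nu$ on $[0,1]^d$.
- $\mathcal P_\kappa$, for $\kappa>0$: $g_A(t)\ge(t/K)^{\kappa|A|}$ for all $A$ and all $t\in(0,1]$.
- $\mathcal P^{\rm ind}_\kappa$: the models in $\mathcal P_\kappa$ whose $Y_j$ are independent, finite and continuously distributed.

The minimax risk is
$$\mathcal R_n(\varphi,\mathcal P)=\sup_{x\in[1/K,1]^d}\ \inf_{\widehat\theta}\ \sup_{\mathcal P}\ \mathbb E|\widehat\theta-\theta(\varphi)|.$$
Unless stated otherwise, the positive constants $c$, $C$ and those implicit in $\asymp$ depend only on $\rho,K,\kappa$.

**Theorem 1.** *Let $\varphi=\sum c_Ab^A$ have degree at least two. Put $t_A=\inf\{t\in(0,1]:nt^{2\rho+1}g_A(t)\ge1\}$, with $\inf\emptyset=1$. For every $\nu$,*
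$$\mathcal R_n(\varphi,\mathcal P(\nu))\asymp\max\{t_A^\rho:\ c_A\ne0,\ |A|\ge2\},$$
*with constants that depend on $\rho,K,\varphi$ but not on $n$ or $\nu$.*

To let $d$ grow, write
$$\beta=\rho/\kappa,\qquad L=\log n,\qquad \omega_m=n^{-1/(2\rho+1+\kappa m)},\qquad t_{m,D}=(m/D)^{1/\kappa}\omega_m.$$

**Theorem 2.** *For every $d$ and $\varphi$, let $\Phi=\sum_{m=2}^d\{E_{m-1}(\varphi)-E_m(\varphi)\}\,\omega_m^\rho$. Then*
$$c\,d^{-\beta}\Phi\le\mathcal R_n(\varphi,\mathcal P_\kappa^{\rm ind})\le\mathcal R_n(\varphi,\mathcal P_\kappa)\le C\,d^{2\beta}\Phi.$$
*For both classes, $\sup_{\|\varphi\|\le1}\mathcal R_n\asymp\omega_d^\rho$.*

For $\ell$, the powers of $d$ can be removed. For a function $\varphi$ of $D$ variables, put
$$\Psi_D(\varphi)=\sum_{m=2}^D\{E_{m-1}(\varphi)-E_m(\varphi)\}\,t_{m,D}^\rho .$$
We write $\Psi_D$ when $\varphi$ is the maximum of the $D$ variables. The following is our main result.

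**Theorem 3.** *Let $n\ge n_0(\rho,K,\kappa)$, $2\le d\le n^{1/4}$ and $D=d\wedge\lfloor L^2\rfloor$. Then*
$$\mathcal R_n(\varphi_\vee,\mathcal P_\kappa^{\rm ind})\asymp\Psi_D .$$

Define $\psi(y)=\frac12\{(1+y)\log(1+y)+(1-y)\log(1-y)\}$. On $[0,1]$ we have $y^2/2\le\psi(y)\le y^2$.

**Corollary 1.** *Let $\mathcal R$ be the risk in Theorem 3, and let $n\to\infty$. If $d$ is fixed, then $\mathcal R\asymp n^{-\rho/(2\rho+1+\kappa d)}$, with constants depending on $d$. If $d\ge L^2$, then $\mathcal R\asymp(\log n)^{-\rho/\kappa}$. Whenever $d\to\infty$,*
$$-\log\mathcal R\sim\min_{0<y\le1}\Big\{D\psi(y)+\frac{\beta L}{Dy}\Big\}+\frac\beta2\log D. \tag{4}$$
*In particular,*
$$-\log\mathcal R\sim\begin{cases}\beta L/d,& 1\ll d\ll\sqrt L,\\[1mm] \frac32(\beta^2L^2/d)^{1/3}+\frac\beta2\log d,&\sqrt L\ll d\le L^2.\end{cases}$$

All the lower bounds hold at $x=(1,\dots,1)$, even when the margins and the censoring law are known. By contrast, with known margins and no censoring, (2) shows that an empirical mean attains $C\|\varphi\|n^{-\rho/(2\rho+1)}$ in every dimension. Our upper bounds use (1) only at the point $x$ under study.

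The proofs rest on six lemmas. The first gives all the lower bounds. For a function $w$ on $\{0,1\}^D$, say that $J\subset\{1,\dots,D\}$ *detects* $w$ if the marginal of the signed measure $w$ on the coordinates in $J$ is nonzero. Put $c_0=2^{-\rho-2}$.

**Lemma 1.** *Consider finitely many functions $w_i$ on $\{0,1\}^D$, orthogonal to all affine functions, with $\sum_b|w_i(b)|=1$. Let $s_i\in(0,1/2]$, $\alpha_i\ge0$ and $\lambda_i>0$ satisfy $2\alpha_i\le\lambda_i$, $\sum\lambda_i\le1$ and $\sum_{s_i\le s}\alpha_i\le c_0s^\rho$ for all $s>0$. Suppose that, for $V\sim\nu$,*
$$n\sum_i\frac{\alpha_i^2s_i}{\lambda_i}\,\mathbb P\big(\{j\le D:V_j\le s_i\}\text{ detects }w_i\big)\le\frac14. \tag{5}$$
*If $D=d$, or if $D<d$ and $\varphi=\varphi_\vee$, there are two models in $\mathcal P(\nu)$ over which the maximal risk of any estimator is at least $\frac1{12}\sum_i\alpha_i\sum_bw_i(b)\varphi(b)$.*

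**Proof.** Increasing the $\lambda_i$, we may assume that they sum to one. Let
$$\pi(b)=\tfrac12\sum_i\lambda_i\{|w_i(b)|+|w_i(\mathbf 1-b)|\}.$$
Let $\mathbb P(R>z)=1/z$ for $z\ge1$, and put $r_i=3/(2s_i)$. Given $R$, draw $\xi\in\{0,1\}^D$ from $\pi$ in model 0, and from $\pi+\sum_i\alpha_iw_i1_{\{R>r_i\}}$ in model 1. The latter is a probability because $2\alpha_i\le\lambda_i$. Set $X_j=R(1+\xi_j)$ for $j\le D$ and $X_j=R$ for $j>D$.

In both models, each $\xi_j$ is a fair coin independent of $R$. The margins therefore agree, and $\overline F_j(z)=3/(2z)$ for $z\ge2$ and $j\le D$. Each $\overline F_j$ is a bijection from $[1,\infty]$ to $[0,1]$, so we may take $Y_j=\overline F_j^{-1}(V_j)$ with $V$ independent of $(R,\xi)$.

We first check (1). The pattern $B_t$ is a function of $(tR,\xi)$ that vanishes unless $tR>3/4$. On that range $tR$ has density $t/z^2$ when $t\le1/2$. Hence $\mu_t$ does not depend on $t$ if $\xi$ is independent of $R$. This covers model 0. It also covers the auxiliary model with $\xi\sim\pi+\sum\alpha_iw_i$. The $\mu_t$ of model 1 differs from that of the auxiliary model, in the norm of (1), by at most
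$$t^{-1}\,\mathbb P(tR>3/4)\sum_{s_i<2t}\alpha_i\le t^\rho .$$
So model 1 satisfies (1), with the same limit as the auxiliary model.

Take $x=\mathbf 1$. If $D=d$, the pattern equals $\xi$ for $3/4<tR\le3/2$ and equals $\mathbf 1$ for larger $tR$. If $D<d$, its maximum depends on $\xi$ only for $3/4<tR\le1$. The two targets thus differ by $\sum_i\alpha_i\sum_bw_i(b)\varphi(b)$ times $2/3$ or $1/3$, respectively.

Since $X_j\ge R$, an observation is a function of $(R,Y,\xi_J)$, where $J=\{j\le D:Y_j\ge R\}$. The law of $(R,Y)$ is the same in both models. Given $(R,Y)$, only the indices in $I=\{i:R>r_i,\ J\text{ detects }w_i\}$ affect the law of $\xi_J$. By data processing and Cauchy–Schwarz, the conditional $\chi^2$ divergence is at most
$$\sum_b\frac{\{\sum_{i\in I}\alpha_iw_i(b)\}^2}{\pi(b)}\le2\sum_{i\in I}\frac{\alpha_i^2}{\lambda_i}.$$
We have $\mathbb P(R>r_i)\le s_i$, and on this event $J\subset\{j:V_j\le s_i\}$. By (5), the Kullback–Leibler divergence between the two sample laws is at most $1/2$. Pinsker's inequality bounds their total variation distance by $1/2$. Le Cam's two-point bound now gives a risk of at least a quarter of the difference between the targets. $\square$

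**Lemma 2.** *Let $T$ have a continuous survival function $S$ and be censored by an independent $T'$. Let $\widehat S$ be based on $\lfloor n/3\rfloor$ observations, and let $g>0$.*

(i) *If $\mathbb P(T'>u)\ge g$ and $S(u)>0$, then $\mathbb E\{1\wedge|\log(\widehat S(u)/S(u))|\}\le C\{ngS(u)\}^{-1/2}$.*

(ii) *If $\mathbb P(T'>u)\ge g$ and $S(u)\le a\le1$, then $\mathbb E|\widehat S(u)\wedge a-S(u)|\le C\{a/(ng)\}^{1/2}$.*

(iii) *If $0<a\le1/2$, $\mathbb P(S(T')<a/2)\ge g$ and $\widehat u=\inf\{u:\widehat S(u)\le a\}$, then $\mathbb E\{1\wedge|S(\widehat u)/a-1|\}\le C(nga)^{-1/2}$.*

**Proof.** Let $r(v)$ be the number at risk at $v$, and put $\Lambda=-\log S$ and $k=\lfloor n/3\rfloor gS(u)$. The variable $\widehat\Lambda(u)-\int_{-\infty}^u1_{\{r>0\}}d\Lambda$ has mean zero and variance $\int_{-\infty}^u\mathbb E(1_{\{r>0\}}/r)\,d\Lambda$; see Andersen *et al.* (1993), Section IV.1. As $r(v)$ is binomial, $\mathbb E(1_{\{r>0\}}/r)\le2/\mathbb Er$, so this variance is at most $2/k$. Also $\mathbb P(r(u)=0)\le1/k$. Therefore
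$$\mathbb P\big(|\log(\widehat S(u)/S(u))|\ge y\big)\le3/(ky^2),\qquad0<y\le1. \tag{6}$$
Integration over $y$ gives (i).

For (ii), put $z=\{a/(ng)\}^{1/2}$. We may assume $z<a$. If $S(u)\ge z$, then (i) and (6) with $y=1$ bound the error by $C\{S(u)/(ng)\}^{1/2}+Ca/(ngz)\le Cz$. If $S(u)<z$, choose $u'<u$ with $S(u')=z$. Then use $\widehat S(u)\le\widehat S(u')$ and the previous case.

For (iii), let $y\le1/2$ and apply (6) at two points where $S$ equals $ae^{y}$ and $ae^{-y}$. Except with probability $C/(ngay^2)$, $\widehat u$ lies between them. Integrate over $y$. $\square$

For a set $A$, put $\eta_A=\sum_{j\in A}|\overline F_j(\widehat u_j)/(tx_j)-1|$. Part (iii) gives
$$\mathbb E(1\wedge\eta_A)\le C|A|\Big\{nt\min_{j\in A}g_{\{j\}}\big(t/(2K)\big)\Big\}^{-1/2}. \tag{7}$$
Given the thresholds, the pattern $\widehat B=(1\{X_j>\widehat u_j\})_j$ of a new observation differs from $B_t$ on $A$ with probability at most $t\eta_A$. If $\eta_A\le1/2$, then for $j\in A$,
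$$t/(2K)\le\overline F_j(\widehat u_j)\le2t,\qquad\{V_j<t/(2K)\}\subset\{Y_j>\widehat u_j\}. \tag{8}$$

**Lemma 3.** *We have $\mathbb E|\widehat\theta_{t,A}-\theta_t(b^A)|\le C|A|\{nt\,g_A(t/(2K))\}^{-1/2}$. Moreover, there is a constant $C_0\ge1$ with the following property on $\mathcal P_\kappa$. If $Q=\sum c_Ab^A$ has degree at most $m\le d$, $Q(0)=0$ and $C_0(d/m)^{2/\kappa}\omega_m\le t\le1/4$, then*
$$\mathbb E\Big|\sum c_A\widehat\theta_{t,A}-\theta_t(Q)\Big|\le\|Q\|t^\rho.$$

**Proof.** The error of $\widehat\theta_{t,A}$ never exceeds 2. On $\{\eta_A\le1/2\}$, apply Lemma 2(ii) conditionally with $a=2t$, using (8). Replacing $\widehat B$ by $B_t$ costs at most $\eta_A$. Now (7) gives the first claim.

Möbius inversion gives $|c_A|\le2^m\|Q\|$, so $\sum|c_A|\le(2ed/m)^m\|Q\|$. The second error is therefore at most
$$\|Q\|t^\rho\,C^m(d/m)^m(nt^{2\rho+1+\kappa m})^{-1/2}\le\|Q\|t^\rho\,(C\,C_0^{-\kappa/2})^m.$$
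Choose $C_0$ large. $\square$

**Lemma 4.** *Let $\varphi_0,\dots,\varphi_I=\varphi$ vanish at $0$, with $\theta(\varphi_0)$ known and $\|\varphi-\varphi_i\|\le\varepsilon_i$, where $\varepsilon_0\ge\dots\ge\varepsilon_I=0$. Let $0<\tau_1\le\dots\le\tau_I$ and $\sigma_i\geq0$. Suppose that, whenever $i<k$ and $\tau_k\le1/4$, the quantity $\theta_{\tau_k}(\varphi_k-\varphi_i)$ can be estimated with mean absolute error at most $2\varepsilon_i\tau_k^\rho+\sigma_i+\sigma_k$. Then $\theta(\varphi)$ can be estimated with mean absolute error at most*
$$C\sum_{i=1}^I(\varepsilon_{i-1}-\varepsilon_i)\tau_i^\rho+2\sum_i\sigma_i. \tag{9}$$

**Proof.** Group the indices according to the interval $[2^l,2^{l+1})$ that contains $\tau_i^\rho$. Let $k_1<k_2<\cdots$ be the last indices of the groups, and let $k_0=0$. Estimate $\theta(\varphi_{k_j}-\varphi_{k_{j-1}})$ at level $\tau_{k_j}$, or by zero if that level exceeds $1/4$, and add the results. By (2), the error is at most $C\sum_j\varepsilon_{k_{j-1}}\tau_{k_j}^\rho+2\sum\sigma_i$. Finally, write $\varepsilon_{k_{j-1}}=\sum_{i>k_{j-1}}(\varepsilon_{i-1}-\varepsilon_i)$ and use $\sum_{j:\,k_{j-1}<i}\tau_{k_j}^\rho\le4\tau_i^\rho$. $\square$

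**Proof of Theorem 1.** Estimate each $\theta(b^A)$ with $|A|\ge2$ at level $4Kt_A$, or by zero if that level exceeds $1/4$. By Lemma 3 and (2), the error is at most $C|A|t_A^\rho$. This gives the upper bound.

Since $t_A$ increases with $A$, the maximum in the theorem is attained at a set $A$ that is inclusion-maximal subject to $c_A\ne0$. Let $w(b)=\pm2^{-d}(-1)^{\sum_{j\in A}b_j}$, with the sign chosen so that $\sum_bw(b)\varphi(b)=2^{-|A|}|c_A|$. Only supersets of $A$ detect $w$. Take $s=t_A/2$, $\alpha=c_0s^\rho$ and $\lambda=1$. Then (5) follows from the definition of $t_A$, and Lemma 1 gives the lower bound. $\square$

**Proof of Theorem 2.** We prove the lower bound in the generality of Lemma 1. For $2\le m\le D$, linear programming duality provides $w_m$, orthogonal to the polynomials of degree less than $m$, with $\sum|w_m|=1$ and $\sum w_m\varphi=E_{m-1}(\varphi)$. Only sets with at least $m$ elements detect $w_m$.

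Let the $V_j$ be independent with $\mathbb P(V_j\le s)=s^\kappa$. The two models of Lemma 1 then lie in $\mathcal P_\kappa^{\rm ind}$. With $s_1=0$, take
$$s_m=c_1t_{m,D},\qquad\alpha_m=c_0(s_m^\rho-s_{m-1}^\rho),\qquad\lambda_m=2\alpha_m+2^{-m}.$$
The detection probability is at most $(eDs_m^\kappa/m)^m=(ec_1^\kappa\omega_m^\kappa)^m$, and $\alpha_m^2s_m\le\omega_m^{2\rho+1}$. The left side of (5) is thus at most $\sum_{m\ge2}(2ec_1^\kappa)^m$. This is below $1/4$ for a small $c_1\le1/2$. The other conditions of Lemma 1 hold because $s_m$ increases. Summation by parts now gives
$$\mathcal R_n(\varphi,\mathcal P_\kappa^{\rm ind})\ge c\,\Psi_D(\varphi). \tag{10}$$
For $D=d$, the right side is at least $cd^{-\beta}\Phi$. We also record that, since $t_{m,D}$ increases with $m$,
$$\Psi_D(\varphi)\ge E_{m-1}(\varphi)\,t_{m,D}^\rho,\qquad2\le m\le D. \tag{11}$$

For the upper bound, let $P_m$ be a best approximation of degree $m$. Apply Lemma 4 to the functions $P_m-P_m(0)$, $m=1,\dots,d$, with errors $2E_m(\varphi)$, levels $C_0d^{2/\kappa}\omega_m$ and $\sigma_m=0$. The first function is linear, and Lemma 3 supplies the hypothesis.

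For the last assertion, the upper bound follows from (2) and Lemma 3 with $m=d$, again using zero if the level exceeds $1/4$. The lower bound follows from (10) and (11) for $\varphi(b)=|b|\bmod2$, which has $E_{d-1}=1/2$. $\square$

We turn to $\varphi_\vee$ on $\{0,1\}^D$. Averaging a polynomial over permutations of its variables gives a polynomial in $|b|$ of no larger degree. Optimizing its value at zero then yields
$$E_m(\varphi_\vee)=e_m(D)/\{1+e_m(D)\}. \tag{12}$$
The order of $\log e_m(D)$ is known; see Buhrman *et al.* (1999). We need the leading constant, which classical formulas provide.

**Lemma 5.** *For $1\le m\le D$ we have $e_{m-1}(D)\ge2^{-m}$. For each $\gamma>0$ there is a $C_\gamma$ such that*
$$\big|\log e_{m-1}(D)+D\psi(m/D)\big|\le\gamma D\psi(m/D)+C_\gamma.$$
*In particular, $c\exp(-Cm^2/D)\le e_{m-1}(D)\le C\exp(-cm^2/D)$.*

**Proof.** The first claim follows from $\Delta^mP(0)=0$. For the second, we may assume $D\ge16$.

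Put $a_k=D!^2/\{(D-k)!(D+k)!\}$. The orthonormal polynomials $p_k$ for counting measure on $\{0,\dots,D\}$ satisfy (Szegő (1975), Section 2.8)
$$p_k(0)^2=\frac{(2k+1)D!^2}{(D-k)!(D+k+1)!}=a_k-a_{k+1},\qquad k<D.$$
Among polynomials of degree less than $m$ with $P(0)=1$, the minimum of $\sum_{N=0}^DP(N)^2$ is therefore $1/(1-a_m)$. The minimum of $\sum_{N=1}^DP(N)^2$ is $a_m/(1-a_m)$. As $e_{m-1}(D)\le1$, we obtain
$$a_m/D\le e_{m-1}(D)^2\le2a_m. \tag{13}$$
Compare $-\log a_m=\sum_{i=1}^m\log\frac{D+i}{D-i+1}$ with $2D\psi(m/D)=\int_0^m\log\frac{D+v}{D-v}\,dv$. The difference is $O(1)$ for $m\le D/2$, and $O(\log D)$ for all $m$. Hence (13) gives the required upper bound on $e_{m-1}(D)$ for all $m$, and the lower bound for $m\ge D/4$.

For $m<D/4$, put $r=\lceil\sqrt D\rceil$. The identity $Q(D\sin^2\vartheta)=\{\sin(r\vartheta)/(r\sin\vartheta)\}^2$ defines a polynomial of degree $r-1$, with $Q(0)=1$ and $0\le Q(N)\le1/N$ for $1\le N\le D$. Multiplying the extremal polynomial by $Q$ gives $a_{m+r-1}\le2e_{m-1}(D)^2$. Since $\psi'(y)\le2y$ on $[0,1/2]$,
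$$-\log e_{m-1}(D)\le D\psi(m/D)+2m/\sqrt D+C.$$
Finally, $2m/\sqrt D\le\gamma m^2/(2D)+2/\gamma$. $\square$

Put $q(t)=c_*t^\kappa$, where $c_*=\frac12(2K^2)^{-\kappa}$.

**Lemma 6.** *Let $1\le m\le D\le d$, $t\le1/4$ and $0<q\le q(t)$. Suppose that $D=d$ or $qD\ge5m$. Then $\|\varphi_{m,D,q}-\varphi_\vee\|\le e_m(D)$. On $\mathcal P_\kappa^{\rm ind}$, the thinning estimator of $\theta_t(\varphi_{m,D,q})$ has mean absolute error at most*
$$C^md^{3/2}\{W/(nt)\}^{1/2},\qquad W=\max\{1,m/(qD)\}^m. \tag{14}$$

**Proof.** We have $|P|\le1$ on $\{0,\dots,D\}$. Interpolate at $m+1$ nodes with spacing $\lfloor D/m\rfloor\ge D/(2m)$. For complex $z$, Lagrange's formula gives
$$|P(z)|\le\frac{\{4m(1+|z|/D)\}^m}{m!}\le\{11(1+|z|/D)\}^m.$$
The approximation bound is clear for $|b|\le D$. If $|b|=yD$ with $y>1$, then $qD\ge5m$, and by Lemma 5,
$$(1-q)^{|b|}|P(|b|)|\le\{11(1+y)e^{-5y}\}^m\le4^{-m}\le e_m(D).$$

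For $s\le m$, we have $\Delta^sP(0)=P^{(s)}(v)$ for some $v\in[0,s]$. Cauchy's estimate on a circle of radius $D$ gives $|\Delta^sP(0)|\le33^ms!\,D^{-s}$. Consequently,
$$\|h\|\le33^mW,\qquad\mathbb E|h(\mathrm{Bin}(N,q))|\le66^m\quad(N\le d). \tag{15}$$
For the second bound, the expectation is at most $33^m\sum_{s\le m}(N/D)^s$, which suffices when $D=d$. Otherwise $W=1$.

Condition on the first two parts of the sample. Write $\eta=\eta_{\{1,\dots,d\}}$ and suppose $\eta\le1/2$. By (8), $p_j:=\mathbb P(Y_j>\widehat u_j)\ge q$. Given $X$, the indices with $\widehat B_j=1$ are kept independently, with probabilities $q_j=p_j\wedge(qp_j/\widehat p_j)$. These satisfy $|\log(q_j/q)|\le|\log(p_j/\widehat p_j)|$.

Put $\eta'=\sum_j|q_j/q-1|$ when $\eta\le1/2$, and $\eta'=1$ otherwise. Then (7) and Lemma 2(i), with $T=Y_j$, give
$$\mathbb E\{1\wedge(\eta+\eta')\}\le Cd(ntq)^{-1/2}. \tag{16}$$

Suppose $\eta+\eta'\le1/2$. Since $q\le1/2$, the likelihood ratio of the indicators of being kept, relative to independent Bernoulli$(q)$ variables, lies within $2\eta'$ of one. By (3) and (15),
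$$\big|\mathbb E\{1-h(N^*)\mid X\}-\varphi_{m,D,q}(\widehat B)\big|\le C^m\eta',\qquad\mathbb E[\{1-h(N^*)\}^2\mid X]\le C^mW.$$
Both left sides vanish when $\widehat B=0$, because $h(0)=1$. Moreover, $\mathbb P(\widehat B\ne0)\le Ct$. The conditional mean absolute error is therefore at most $C^m[\eta+\eta'+\{W/(nt)\}^{1/2}]$.

When $\eta+\eta'>1/2$, truncation bounds the error by $8K$. Combine these bounds with (16) and $1/q\le dW$. $\square$

**Proof of Theorem 3.** The lower bound is (10). For the upper bound, we choose first a small constant $\epsilon\le1$, then a large constant $C_1\ge1$, and finally $n_0$. Put
$$M=\lfloor\epsilon L\rfloor,\qquad D_0=d\wedge M^2,\qquad m_0=\lceil\sqrt{D_0}\rceil,\qquad D_j=\lceil2^{-j}D_0\rceil.$$
We apply Lemma 4, starting from $\varphi_0=0$, $\varepsilon_0=1$ and $\sigma_0=0$. The subsequent terms are indexed by the following pairs $(m,D')$, in order:

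(a) $(m,D_0)$, for $m=m_0,\dots,M\wedge d$;

(b) if $d>M$, also $(M,D_j)$ for $j=1,\dots,J$, where $J\geq0$ is the last index with $D_j\ge M$.

To each pair attach the level $\tau=C_1t_{m,D'}$, the error $e_m(D')$, the function $\varphi_{m,D',q(\tau)}$, and the number $\sigma$ given by (14) at $t=\tau$. If $\tau>1/4$, use instead the function $\varphi_\vee$ and $\sigma=0$. If $d>M$, append $\varphi_\vee$ with level $C_1$, error zero and $\sigma=0$. If $d\le M$, the last error is already $e_d(d)=0$. Along the list, the levels increase and the errors decrease.

A pair with $m<M$ has $D'=d$. Since $\omega_M^\kappa\to e^{-1/\epsilon}$, a pair with $m=M$ has $q(\tau)D'=c_*C_1^\kappa M\omega_M^\kappa\ge5M$. So Lemma 6 applies to every pair with $\tau\le1/4$. It also applies, with the same $q$, at every later level up to $1/4$, where (14) is no larger. The hypothesis of Lemma 4 therefore holds.

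*The second sum in (9).* If $m<M$, then $d=D_0\le m^2$, so any fixed power of $d$ is at most $C^m$. Also $n\tau^{2\rho+1}\ge d^{-(2\rho+1)/\kappa}\omega_m^{-\kappa m}$. With $C_2$ independent of $\epsilon$ and $C_1$, it follows that
$$\sigma^2/\tau^{2\rho}\le C_2^m\max\{\omega_m^\kappa,\ (c_*C_1^\kappa)^{-1}\}^m\le16^{-m}.$$
By Lemma 5, (11) and (12), $\sigma\le C2^{-m}\Psi_{D_0}$. These terms sum to at most $C\Psi_{D_0}$.

There are $O(\log L)$ pairs with $m=M$. They have $W=1$ and $\tau\ge cL^{-1/\kappa}$. As $d\le n^{1/4}$ and $\epsilon$ is small, they satisfy $\sigma\le C^Mn^{-1/8}\tau^{-1/2}\le n^{-1/10}$. Such pairs occur only if $d\ge M$. In that case $m_0\ge\sqrt M$, and Lemma 5 and (11) give $\Psi_{D_0}\ge ct_{m_0,D_0}^\rho=n^{-o(1)}$. These terms are thus negligible.

*The first sum in (9).* Its first term is at most $Ct_{m_0,D_0}^\rho\le C\Psi_{D_0}$, because $e_{m_0-1}(D_0)\ge c$. By (12), $e_{m-1}-e_m\le4(E_{m-1}-E_m)$. So the other terms from (a) also sum to at most $C\Psi_{D_0}$.

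If $d>M$, give the appended term the index $J+1$. The $j$th remaining term is at most
$$C\,e_M(D_{j-1})\,2^{j\beta}\,t_{M,D_0}^\rho,\qquad1\le j\le J+1.$$
For $j=J+1$, this uses $2^{-J-1}D_0<M$ and $\omega_M\ge c$. Monotonicity and Lemma 5 give
$$\frac{e_M(D_{j-1})}{e_{M-1}(D_0)}\le\min\big\{1,\ C\exp[-(c2^j-C)M^2/D_0]\big\}\le C\exp(-c2^j),$$
since $M^2\ge D_0$. The remaining terms therefore sum to at most $Ce_{M-1}(D_0)t_{M,D_0}^\rho\le C\Psi_{D_0}$.

We have shown that the risk is at most $C\Psi_{D_0}$. If $D_0\ne D$, both lie in $[M^2,L^2]$, so it suffices to prove
$$\Psi_{D'}\asymp L^{-\beta},\qquad M^2\le D'\le L^2. \tag{17}$$
The lower bound follows from (11) with $m=M$ and Lemma 5. For the upper bound, use $\omega_m\le1$, summation by parts and Lemma 5:
$$\Psi_{D'}\le C(D')^{-\beta}\sum_{m\ge1}e^{-cm^2/D'}\{m^\beta-(m-1)^\beta\}\le C(D')^{-\beta/2}.\qquad\square$$

**Proof of Corollary 1.** The case of fixed $d$ follows from Theorem 2, since $E_{d-1}(\varphi_\vee)>0$. The case $d\ge L^2$ is (17).

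For (4), let $\Psi^*=\max_mE_{m-1}t_{m,D}^\rho$. By (11) and summation by parts,
$$\Psi^*\le\Psi_D\le\int_0^1\min(1,\Psi^*/s)\,ds=\Psi^*(1-\log\Psi^*).$$
It is therefore enough to evaluate
$$-\log\Psi^*=\min_{2\le m\le D}\Big\{-\log E_{m-1}+\beta\log\frac Dm+\frac{\rho L}{2\rho+1+\kappa m}\Big\}. \tag{18}$$
Let $\Gamma$ be the minimum in (4), attained at $y^*$. The choice $Dy=D\wedge\sqrt L$ shows that $\Gamma=o(L)$.

Take $m=\lceil Dy^*\vee\sqrt D\rceil$. Since $\psi(y)/y^2$ extends to a positive continuous function on $[0,1]$, Lemma 5 bounds (18) above by $(1+o(1))(\Gamma+\frac\beta2\log D)$.

Conversely, fix $\gamma\in(0,1/2)$. For all $m$,
$$\beta\log(D/m)\ge\tfrac\beta2\log D-\gamma D\psi(m/D)-C_\gamma.$$
For $m$ above a constant depending on $\gamma$, the last term in (18) is at least $(1-\gamma)\beta L/m$. For smaller $m$ it is of order $L$, which dominates $\Gamma+\log D$. By Lemma 5, (18) is eventually at least $(1-2\gamma)\Gamma+\frac\beta2\log D-C_\gamma$. This proves (4).

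The two special cases follow by taking $y=1$ and $y=(\beta L/D^2)^{1/3}$, respectively. These choices are asymptotically optimal because $y\le1$ and $\psi(y)\ge y^2/2$, with $\psi(y)\sim y^2/2$ at zero. $\square$

## 3. Examples

**Example 1.** *Burr margins.* Let each $X_j$ have the same Burr distribution, with extreme value index $\gamma_1$, and each $Y_j$ the same Burr distribution, with index $\gamma_2$. Then $g_{\{j\}}(t)$ is of order $t^\kappa$, with
$$\kappa=\gamma_1/\gamma_2=(1-p)/p.$$
Here $p$ is the limiting proportion of uncensored extremes, as in Einmahl *et al.* (2008). For independent $Y_j$, Theorem 1 gives the rate $n^{-\rho/(2\rho+1+\kappa d)}$ for $\ell$. For a single common censoring time, it gives $n^{-\rho/(2\rho+1+\kappa)}$ in each fixed dimension. For no censoring, $g_A\equiv1$ and we recover the rate $n^{-\rho/(2\rho+1)}$ of Drees and Huang (1998).

**Example 2.** *Extreme value copulas.* Let $X$ have an extreme value copula. Take $x=\mathbf 1$, and write $\ell=\ell(\mathbf 1)$ and $s=-\log(1-t)$. Then $B_t$ is the coordinatewise maximum of a Poisson process of patterns with intensity $s\mu$. Separating the case of exactly one point bounds the left side of (1) by
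$$\ell\,|se^{-s\ell}/t-1|+(s\ell)^2/(2t)\le C\ell^2t.$$
Our upper bounds for the extremal coefficient thus apply with $\rho=1$ and a $K$ that depends only on a bound for $\ell$. This covers a sample-continuous max-stable process observed at $d$ sites of a fixed compact region.

**Example 3.** *A majority of exceedances.* Let $\varphi(b)=1\{|b|>d/2\}$. By Paturi (1992), $E_m(\varphi)\ge1/3$ for $m\le cd$. By (10) and (11), the risk over $\mathcal P_\kappa^{\rm ind}$ stays away from zero whenever $d/\log n$ does. By the last assertion of Theorem 2, it tends to zero when $d/\log n\to0$. Uniformly consistent estimation is therefore possible if and only if $d=o(\log n)$. For the event that at least one coordinate is extreme, it remains possible for all $d\le n^{1/4}$.

## 4. Application to last-survivor probabilities

Consider the probability that at least one of $d$ lives exceeds its own $(1-\varepsilon)$-quantile. It equals $\varepsilon\,\theta_\varepsilon(\varphi_\vee)$ at $x=\mathbf 1$. We have $1\le\theta_\varepsilon(\varphi_\vee)\le4K$ and $|\theta_\varepsilon(\varphi_\vee)-\ell(\mathbf 1)|\le K\varepsilon^\rho$. Hence, when $\varepsilon^\rho\le c\Psi_D$, Theorem 3 shows that the minimax *relative* error for this probability is of order $\Psi_D$.

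For a sense of scale, take $\rho=1$, independent censoring times, and the value $p=0.28$ that Einmahl *et al.* (2008) estimated from univariate AIDS survival data. The uncensored rate $n^{-1/3}$ then becomes about $n^{-0.12}$ for two lives and $n^{-0.035}$ for ten. For $\log^2n\le d\le n^{1/4}$, it is about $(\log n)^{-0.39}$. No method can do better uniformly over $\mathcal P_\kappa^{\rm ind}$, so a faster rate requires further assumptions on the dependence.

Our results concern rates at a given point $x$, and the constants have not been optimized. The levels depend on $\rho$, $K$ and $\kappa$, or on $t_A$ in Theorem 1. Their data-driven choice is not treated here.
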